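\documentclass[11pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fit}{Fit}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Short semigroup identities for finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell(n)$ be the length of a shortest semigroup identity that holds in every group of order at most $n$. We prove that $\ell(n)=n^{1+o(1)}$. Equivalently, the order of group needed to separate two positive words of length $N$ is, in the worst case, $N^{1+o(1)}$. The upper bound for $\ell(n)$ uses the classification of finite simple groups.
\end{abstract}

\maketitle

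\section{Introduction and statement of results}

By a classical theorem of Malcev (\cite{malcev}) and of Neumann and Taylor (\cite{nt}), the nilpotent groups of a given class share a semigroup identity. So do the groups of order at most $n$: they satisfy $x^e=y^e$, where $e$ is the least common multiple of $1,\dots,n$. This identity is exponentially long, and one may ask how short a common identity can be.

When inverses are allowed, the question has received much attention, since it measures the residual finiteness of free groups. Laws of length $O(n^3)$ were found by Bou-Rabee and McReynolds (\cite{bm}). Improvements by Kassabov and Matucci (\cite{km}) and by Thom (\cite{thom}) led to the bound $n^{2/3+o(1)}$ of Bradford and Thom (\cite{bt}), against a lower bound of order $n^{1/3}$ (\cite{br}). These constructions combine many laws into one by taking commutators, an operation that is unavailable for positive words.

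For positive words the question is the group-theoretic form of the separating words problem of Goral\v c\'ik and Koubek (\cite{gk}): how large a group is needed to tell two words apart? Separation by groups was studied by Robson (\cite{robson}) and by Kuntewar, Anoop and Sarma (\cite{kas}). The shortest common identities that we know of in the literature are those found for the symmetric group of degree $n$ by Bulatov, Karpova, Shur and Startsev (\cite{bkss}). Their length is still exponential in $n$, so they give only a logarithmic lower bound for the separation problem. Here we determine the correct exponent.

A {\em semigroup identity} is an equation $u=v$ between distinct words without inverses, and its {\em length} is that of the longer side. Let $\ell(n)$ be the least length of such an identity holding in all groups of order at most $n$.

\begin{theorem}\label{upper}
Let $\varepsilon>0$. For all sufficiently large $n$ there is a semigroup identity in two variables, of length at most $n^{1+\varepsilon}$, that holds in every group of order at most $n$.
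\end{theorem}

The exponent cannot be lowered.

\begin{theorem}\label{lower}
There is a constant $c_0>0$ such that, for large $n$, every semigroup identity holding in all metacyclic groups of order at most $n$ has length at least $c_0n/(\log n\log\log n)$.
\end{theorem}

Thus $\ell(n)=n^{1+o(1)}$, and the answer is the same for solvable groups. By contrast, the solvable groups of order at most $n$ have a common group law of polylogarithmic length (\cite{thom}).

Let $s(N)$ be the least $n$ such that any two distinct positive words of length at most $N$ take different values under some substitution in some group of order at most $n$. Since $s(N)\le n$ exactly when $\ell(n)>N$, the two theorems give the following.

\begin{theorem}\label{sep}
We have $N^{1-o(1)}\le s(N)\le O(N\log N\log\log N)$.
\end{theorem}

Our identity comes from the pigeonhole principle. A direct application, to the intersection of all normal subgroups of index at most $n$ in the free group, is too wasteful: the simple quotients alone make the logarithm of the index $n^{4/3+o(1)}$ (see \cite{bbkm}). We therefore apply it between two substitutions of length $n^{o(1)}$. The first simplifies the group modulo its Fitting subgroup, and the second disposes of the deep terms of the lower central series of that subgroup.

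In what follows $n$ is large, logarithms are to base $2$, and
$$L=\lceil\log n\rceil,\qquad B=2^{L^{3/4}},\qquad c=\lceil 2L^{2/3}\rceil.$$
We write $\Fit(G)$, $E(G)$ and $F^*(G)$ for the Fitting subgroup, the layer and the generalized Fitting subgroup (see \cite[X.13]{hb}). From the classification we use that, for a nonabelian finite simple group $T$, the group $\Out T$ is solvable, and that it and the Schur multiplier of $T$ have order $O(\log|T|)$ (\cite{gls}). Further facts are stated where they are needed.

\section{Pairs of words}

Let $F$ be the free group on $x,y$, and let $R_0$ be the kernel of the map $F\to\Z$ sending both generators to $1$. By a {\em pair} we mean two distinct positive words $u,v$ in $x,y$ of the same length. Its {\em values} at $a,b$ are $u(a,b)$ and $v(a,b)$. A pair depending only on $n$ is {\em short} if its length is $n^{o(1)}$.

Following $(u,v)$ by $(U,V)$ gives the pair $(U(u,v),V(u,v))$, and the lengths multiply. If $a\equiv b$ modulo a normal subgroup, the same is true of the values of any pair. Hence a congruence, once obtained, survives all later substitutions.

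\begin{lemma}\label{box}
If $K$ has finite index in $R_0$, there is a pair of length at most $1+\log|R_0:K|$ with $u^{-1}v\in K$.
\end{lemma}

\begin{proof}
The $2^N$ positive words of length $N$ lie in one coset of $R_0$.
\end{proof}

To a positive word attach the polynomial $\sum_{i\ge0}\epsilon_it^i$, where $\epsilon_i$ is $1$ if the letter in position $i$ is $y$ and $0$ otherwise. Let $f\ne0$ be the difference of the polynomials of $u$ and $v$. Suppose that $A$ is an abelian normal subgroup, that $t$ acts on $A$ as conjugation by $a$, and that $z\in A$. Then
\begin{equation}\label{linear}
u(a,za)\,v(a,za)^{-1}=f(t)\cdot z.
\end{equation}
This linearization is standard in the study of semigroup identities (see \cite{bmm}).

Call an abelian chief factor of $G$ {\em tame} if every eigenvalue on it of every element of $G$ has multiplicative order at most $B$.

\begin{lemma}\label{tame}
There is a short pair with the following property. Let $|G|\le n$, and let $N$ be a solvable normal subgroup such that all chief factors of $G$ inside $N$ are tame. Then the values at $a,b\in G$ are equal whenever $a\equiv b\pmod N$.
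\end{lemma}

\begin{proof}
We use a counting argument that goes back to Bloch and P\'olya (\cite{bp}). Put $M=\lceil B^3\rceil$. Expanding $t^{j+ki}=t^j(1+(t^k-1))^i$ shows that the residue of $\sum_{i<M}\epsilon_it^i$ modulo $(t^k-1)^L$ is determined by the integers
$$\sum_i\epsilon_{j+ki}\binom is\in[0,M^L]\qquad(0\le j<k,\ 0\le s<L).$$
Since $(M^L+1)^{B^2L}<2^M$, there is a pair of length $M$ whose polynomial $f$ is divisible by $(t^k-1)^L$ for every $k\le B$.

Suppose that $N$ is abelian. As a $\Z[t]$-module it is a direct sum of primary components, each killed by $\mathfrak m^L$ for some maximal ideal $\mathfrak m$. By tameness $\mathfrak m$ contains $t^k-1$ for some $k\le B$. So $f(t)$ kills $N$, and the values are equal by \eqref{linear}.

In general $N$ has derived length $O(\log L)$ (\cite{glasby}). Following the pair by itself that many times gives a pair of length $2^{O(L^{3/4}\log L)}$ with the required property.
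\end{proof}

\begin{lemma}\label{wreath}
There is a short pair that is an identity of every group $X\wr\Sym(k)$ with
\begin{equation}\label{small}
|X|\le2^{L^{1/4}},\qquad k\sqrt{\log(2|X|)}\le3L.
\end{equation}
\end{lemma}

\begin{proof}
Fix an integer $m\ge2$. We first treat $\Sym(d)$ for large $d$. The order of a permutation divides
$$\prod_{p\le d/m}p^{\lfloor\log_pd\rfloor}=2^{O(d/m)}$$
times a product of fewer than $m$ primes from $(d/m,d]$. Divide those primes into $m^2$ classes of nearly equal size. Two permutations involve at most $2m$ of the classes. Hence there are integers $e_1,\dots,e_M\le2^{O(d/m)}$, with $M$ depending only on $m$, such that any $a,b\in\Sym(d)$ satisfy $a^{e_i}=b^{e_i}=1$ for some $i$.

Now use Malcev's recursion
$$u_0=x,\quad v_0=y,\qquad u_i=u_{i-1}w_iv_{i-1},\quad v_i=v_{i-1}w_iu_{i-1},$$
where $w_i$ is obtained from $u_{i-1}^{-1}$ by reducing the exponents into $[0,e_i)$. If $a^{e_i}=b^{e_i}=1$, then $u_i(a,b)$ and $v_i(a,b)$ both equal $v_{i-1}(a,b)$, and equality persists for larger indices. Each of $u_M,v_M$ is a product of at most $3^M$ powers of generators with exponents at most $2^{O(d/m)}$. As $m$ is arbitrary, $\Sym(d)$ satisfies a pair of length $2^{o(d)}$.

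Fix $m$ again. If $|X|\le m$, then $X\wr\Sym(k)$ embeds in $\Sym(3mL)$ and we use the pair just found. If $|X|>m$, then $k\le k_0=3L/\sqrt{\log m}$. With $e$ the least common multiple of the integers up to $k_0$, the pair $(x^e,y^e)$ takes its values in $X^k$.

By Pyber's theorem (\cite{pyber}) there are $2^{O(\log^3g)}$ groups of order at most $g$. So there are $2^{O(L^{3/4})}$ kernels of maps from $F$ to groups of order at most $2^{L^{1/4}}$. Lemma~\ref{box} then gives a short pair that is an identity of all such groups. The three pairs in succession have length $2^{O(L/\sqrt{\log m})+o(L)}$, and $m$ is arbitrary.
\end{proof}

\subsection{Chief factors}

\begin{lemma}\label{chief}
Let $V$ be a chief factor of a group $G$ of order at most $n$, and put $H=G/C_G(V)$.
\begin{enumerate}
\item[(i)] Every element of $H/F^*(H)$ has order at most $B$.
\item[(ii)] There is a normal subgroup $Y$ of $H$ such that $YF^*(H)/F^*(H)$ is solvable and $H/Y$ embeds in a group $X\wr\Sym(k)$ satisfying \eqref{small}.
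\end{enumerate}
\end{lemma}

\begin{proof}
By Landau's theorem, elements of $\Sym(L)$ have order $2^{O(\sqrt{L\log L})}$. If $V=T^k$ is nonabelian, then $H/F^*(H)\le\Out T\wr\Sym(k)$ with $k\le L$. This gives (i), and for (ii) we take the kernel of the action on the simple factors.

Let $V$ be a $p$-group. An irreducible constituent of $V\otimes\overline\F_p$ is a faithful $H$-module of dimension at most $L$. Decompose it into the largest possible number $k$ of blocks of imprimitivity, each of dimension $w$. Then $kw\le L$ and $H\le H_1\wr\Sym(k)$, where $H_1$ is the primitive group induced on a block by its stabilizer.

Every abelian normal subgroup of $H_1$ lies in its cyclic group $Z$ of scalars. For $A=\Fit(H_1)$ it follows that $A/Z$ is abelian of order at most $w^2$ (see \cite[\S1]{mw}). The layer acts homogeneously, so $H_1$ has $s\le\log w$ components. Let $X$ be the image of $H_1$ in $\Aut(A/Z)\times\Sym(s)$ and let $Y_1$ be the kernel. Then $|X|\le2^{5\log^2w}$, so \eqref{small} holds.

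An automorphism of $A$ that is trivial on $Z$ and on $A/Z$ is inner, because $|\Hom(A/Z,Z)|\le|A/Z|$. Also $F^*(H_1)$ contains its centralizer. Therefore $Y_1/F^*(H_1)$ embeds in a product of $s$ groups $\Out T$. In particular it is solvable, and $|H_1:F^*(H_1)|\le2^{O(\log^2L)}$.

Put $Y=H\cap Y_1^k$ and $K=H\cap F^*(H_1)^k$. On each block $K$ induces a normal subgroup of a copy of $F^*(H_1)$. Quasinilpotent groups are closed under normal subgroups and subdirect products, so $K\le F^*(H)$. Finally $Y/K$ is solvable, and elements of $H/K$ have order $2^{O(\sqrt{L\log L})}\le B$.
\end{proof}

Call a simple group $T$ {\em large} if it is of Lie type and $|\Aut T|>2^{L^{1/4}}$. In that case $\log|T|\ge L^{1/4}/2$.

\begin{proposition}\label{reduce}
There is a short pair whose values, in any group $G$ of order at most $n$, are congruent modulo $D$, where $D/\Fit(G)$ is the product of the components of $G/\Fit(G)$ that have large simple quotients.
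\end{proposition}

\begin{proof}
The group $\bar G=G/\Fit(G)$ is a subdirect product of the groups $H$ in Lemma~\ref{chief}. Each abelian chief factor of $\bar G$ is therefore isomorphic to a chief factor of some $H$. It is centralized by $F^*(H)$, and so is tame by part (i).

Let $\bar Y$ be the intersection of the preimages in $\bar G$ of the subgroups $Y$, and put $E=E(\bar G)$. The intersection of the preimages of the subgroups $F^*(H)$ is quasinilpotent, hence nilpotent modulo $E$. Thus $\bar YE/E$ is solvable. The pair of Lemma~\ref{wreath} gives values congruent modulo $\bar Y$, and that of Lemma~\ref{tame} then gives values congruent modulo $E$.

Let $Z/\bar D$ be the centre of $E/\bar D$, where $\bar D=D/\Fit(G)$. Then $E/Z$ is a direct product of chief factors $T^k$ with $T$ not large. For each of these, either $\Aut T\wr\Sym(k)$ satisfies \eqref{small}, or $T$ is alternating of degree $m\ge7$ and $\Aut(T^k)\le\Sym(mk)$ with $mk\le L$. A second use of Lemma~\ref{wreath} gives values that act identically on $E/Z$, and so are congruent modulo $Z$. A second use of Lemma~\ref{tame} finishes the proof.
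\end{proof}

\subsection{Normal $p$-subgroups}

The next lemma is what allows us to disregard all but $c$ terms of a lower central series. Its proof uses Lazard's elimination of generators.

\begin{lemma}\label{deep}
If $P$ is a normal $p$-subgroup of a group $G$ of order at most $n$, then every chief factor of $G$ inside $\gamma_{c+1}(P)$ is tame.
\end{lemma}

\begin{proof}
Fix $g\in G$. It acts on the Lie algebra $\mathfrak g=\bigoplus\mathfrak g_i$, where $\mathfrak g_i=(\gamma_i(P)/\gamma_{i+1}(P))\otimes\overline\F_p$. It is enough to bound the orders of its eigenvalues on $\mathfrak g_i$ for $i>c$.

The generalized eigenspaces grade $\mathfrak g$ by $\overline\F_p^{\,*}$. Let $\Gamma$ be generated by the groups $\F_{p^j}^*$ with $p^j\le2^{L^{2/3}}$. Call a nonzero homogeneous element {\em special} if its eigenvalue lies outside $\Gamma$, and {\em ordinary} otherwise. If $\mathfrak g_i$ contains a special element, then $|\gamma_i(P):\gamma_{i+1}(P)|>2^{L^{2/3}}$. So special elements occur in at most $r=\lfloor L^{1/3}\rfloor$ degrees.

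Choose a homogeneous basis of $\mathfrak g_1$. Let $W$ consist of the nonzero left-normed products $[e,s_1,\dots,s_j]$, $j\ge0$, of basis elements with $e$ special and each $s_i$ ordinary. All initial segments of such a product are special, so its degree is at most $r$. The subalgebra generated by $W$ is normalized by every basis element, so it is an ideal. The quotient is generated by ordinary elements, so this ideal contains every special element.

Hence, if $\mathfrak g_i$ contains a special element, it contains a nonzero product $[w_1,\dots,w_m]$ of elements of $W$. The first initial segment is special, and so is at least one of any two consecutive ones. Thus $m\le2r$ and $i\le2r^2\le c$.

An eigenvalue in degree $i>c$ therefore lies in $\Gamma$, and also in $\F_{p^k}$ for some $k\le L$. Its order divides the least common multiple of the numbers $p^j-1$ with $j\mid k$ and $p^j\le2^{L^{2/3}}$. Since $k$ has at most $L^{1/12}$ divisors, this is at most $B$.
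\end{proof}

\begin{lemma}\label{chain}
Let $p\le n$ be prime, let $\tilde S$ be a group of order at most $n^2$, and let $s\in\tilde S$. Let $R$ be the kernel of a homomorphism $F\to\tilde S\rtimes\langle t\rangle$ with $x\mapsto t$ and $y\mapsto st$, where $t$ has infinite order. Let $J_0,\dots,J_{l-1}$ be ideals of $\Z F$ such that each $\Z F/J_i$ is killed by $p^L$ and has at most $L^2$ additive generators. Define normal subgroups of $F$ by
$$K_0=R,\qquad K_{i+1}/[K_i,R]=J_i\cdot\bigl(K_i/[K_i,R]\bigr).$$
Then $\log|R_0:K_l|\le L^{O(l+1)}$.
\end{lemma}

\begin{proof}
Put $M_i=K_i/[K_i,R]$, and let $r_i$ be the least number of generators of the $\Z F$-module $M_i/pM_i$. We first show that $r_0=O(L^2)$.

We have $F/R=S_0\rtimes\langle t\rangle$ with $S_0\le\tilde S$. Write $S_0=F_1/R_1$ with $F_1$ free of rank $k\le2L$, and lift the map $F_1\to S_0$ to a map $F_1\to F$. Then $R$ is the normal closure of the image of $R_1$ together with $k+1$ words, which describe $yx^{-1}$ and the action of $x$ on the generators of $S_0$. For a simple $\F_pS_0$-module $V$, the inflation--restriction sequence gives
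$$\dim\Hom_{S_0}(R_1/R_1',V)\le k\dim V+\dim H^2(S_0,V)=O(L^2)\dim V.$$
Here we used that $H^2$ restricts injectively to a Sylow $p$-subgroup, which has a power-commutator presentation with $O(L^2)$ relators. It follows that $R_1/R_1'R_1^p$ has $O(L^2)$ module generators, and so $r_0=O(L^2)$.

Next, $J_i$ has at most $5L^2+1$ generators as a left ideal. To see this, lift additive generators of $\Z F/J_i$ to elements $e_j$. Take the relations that express $1$, $x^{\pm1}e_j$ and $y^{\pm1}e_j$ in terms of the $e_j$, together with a basis of the integral relations among the $e_j$. So $J_iM_i$ needs $O(L^2)r_i$ generators modulo $p$.

The kernel of $M_{i+1}\to J_iM_i$ is $[K_i,R]/[K_{i+1},R]$, which is central in $R/[K_{i+1},R]$. Commutation therefore maps $(K_i/K_{i+1})\otimes M_0$ onto it, equivariantly for the diagonal action of $F$. The group $K_i/K_{i+1}$ is killed by $p^L$ and has at most $L^2r_i$ generators. The formula $z\otimes gz'=g(g^{-1}z\otimes z')$ shows that the tensor product needs at most $L^2r_ir_0$ module generators.

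Thus $r_{i+1}=O(L^4)r_i$. Since $\log|K_i:K_{i+1}|\le L^4r_i$ and $|R_0:R|\le n^2$, the lemma follows.
\end{proof}

\subsection{Counting}

Fix $\varepsilon>0$. Suppose that $M=T^j$, where $T$ is of Lie type in a characteristic greater than $|M|^\varepsilon$. Then $j$, the rank and the degree of the field are bounded in terms of $\varepsilon$. So we may fix $e=e(\varepsilon)$ divisible by $|\Out M|$ for all such $M$.

A {\em configuration} consists of a group $G$ of order at most $n$, normal subgroups $P\le D$, and elements $a,b\in G$, such that:
\begin{enumerate}
\item[(i)] $P$ is a $p$-group for some prime $p$;
\item[(ii)] $S=D/P$ is a central product, possibly empty, of quasisimple groups with large simple quotients;
\item[(iii)] $a=g^eh^e$ and $b=h^eg^e$ for some $g,h\in G$ congruent modulo $D$.
\end{enumerate}

Let $\bar S=S/Z(S)$, and let $\tilde S$ be the universal central extension of $S$. Conjugation by $a$ lifts uniquely to an automorphism $\alpha$ of $\tilde S$. Choose a preimage $s\in\tilde S$ of $ba^{-1}P$. We call the isomorphism class of $(\tilde S,\alpha,s)$ the {\em top} of the configuration.

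\begin{lemma}\label{tops}
For $m\le n$, there are at most $mn^{\varepsilon+o(1)}$ tops with $|\bar S|\le m$.
\end{lemma}

\begin{proof}
There are at most $2L^{3/4}$ simple factors in $\bar S$. Making $L^{O(1)}$ choices for each of them therefore costs only a factor $n^{o(1)}$. This covers the choice of $s$ in its coset modulo $Z(\tilde S)$. It remains to count the groups $\bar S$ together with the automorphisms induced by $a$ and $b$, up to simultaneous conjugacy.

Write $\bar S$ as a product of chief factors $M=T^j$ of $G$. For each one, fix $j$, the Lie type, the rank, the degree of the field, and the power $\mu$ of $2$ with $\mu/2<|M|\le\mu$. It suffices to show that there are at most $\mu^{1+\varepsilon}L^{O(j)}$ choices for the characteristic $r$ and the two automorphisms of $M$.

The two automorphisms are conjugate in $\Aut M$. Choosing a class representative for the first and a member of its class for the second gives at most $|\Aut M|\le\mu L^{O(j)}$ possibilities. This deals with $r\le|M|^\varepsilon$.

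Suppose that $r>|M|^\varepsilon$. By the choice of $e$, the automorphisms are induced by conjugate elements of $M$. By Burnside's lemma, the number of orbits of $T$ on ordered pairs of conjugate elements is at most
\begin{equation}\label{orbits}
\frac1{|T|}\sum_C|C|^2+\sum_{C\ne\{1\}}\frac{|T|}{|C|},
\end{equation}
where $C$ runs over the conjugacy classes.

Let $T$ be defined over $\F_q$, and let $\rho$ be the rank of the ambient algebraic group, which is bounded. There are $O(q^\rho)$ classes, each of size $O(|T|/q^\rho)$ (\cite{fg}). Every nontrivial class has size $\Omega(q^{2\rho})$, since the noncentral classes of a simple algebraic group have dimension at least $2\rho$. So \eqref{orbits} is $O(|T|/r)$, with constants depending on $\varepsilon$. This gives $O(\mu/r)$ possibilities for $M$, and the sum over $r\le n$ is $O(\mu L)$.
\end{proof}

Let $Q=\tilde S\rtimes\langle t\rangle$, where $t$ has infinite order and acts as $\alpha$. The map $Q\to G/P$ with $t\mapsto aP$ makes each lower central factor of $P$ a $Q$-module. Let $V_1,\dots,V_h$ be the composition factors of these modules on which $\tilde S$ acts nontrivially, listed with multiplicity. Let $\chi\in\F_p[t]$ be the monic squarefree polynomial whose roots are the eigenvalues of $t$ on the other composition factors. When $P\ne1$ we call $(p,\chi,V_1,\dots,V_h)$ the {\em label} of the configuration.

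A large simple group is involved in $GL(V_i)$, and $\log|GL(V_i)|\le\log^2|V_i|$. Hence $\log|V_i|\ge L^{1/8}/2$, and
\begin{equation}\label{few}
h\le2L^{7/8}.
\end{equation}

\begin{lemma}\label{labels}
A given top occurs with at most $n^{1+o(1)}/|\bar S|$ labels.
\end{lemma}

\begin{proof}
Put $m=n/|\bar S|$, so that $|P|\,|G:D|\le m$.

First let $h=0$, and fix $k=\deg\chi$, where $1\le k\le L$. The order $d$ of $t$ modulo $\chi$ divides $|G:D|$, so $p^kd\le m$. Put $z=m^{1/(k+1)}$. The primes $p\le z$ give at most $z^{k+1}=m$ labels.

For $p>z$, note that $d$ divides $\prod(p^{k_i}-1)<n$ for some partition $(k_i)$ of $k$. The usual bounds for the partition and divisor functions leave $n^{o(1)}$ values of $d$. For each of them, $\chi$ is determined by $k$ roots of unity of order dividing $d$, so it has at most $(m/p^k)^k$ possibilities. The sum of $(m/p^k)^k$ over $z<p\le n$ is $O(mL)$ when $k=1$, and at most $2m^kz^{1-k^2}=2m$ when $k\ge2$. So there are $mn^{o(1)}$ labels with $h=0$.

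Now let $h>0$. By the bounds of Landazuri and Seitz (\cite{ls}), a simple group of Lie type with a nontrivial projective representation of degree at most $L$ in a nondefining characteristic has order $2^{O(\log^2L)}$. It is therefore not large. Consequently $p$ is the characteristic of one of the factors of $\tilde S$, and only factors of characteristic $p$ act nontrivially on the $V_i$.

By Steinberg's theorems (\cite{steinberg}), an irreducible $\overline\F_p\tilde S$-module $U$ of dimension at most $L$ is a tensor product of at most $\log L$ Frobenius twists of nontrivial restricted modules for those factors. Each of the restricted highest weights has all coordinates less than $L$, as one sees from the simple root subgroups $SL_2$. It has at most $\log L$ nonzero coordinates, as one sees from its Weyl orbit. So there are $2^{O(\log^3L)}$ modules $U$.

Let $V$ be one of the $V_i$. It is determined by an irreducible constituent $W$ of $V\otimes\overline\F_p$. We have $|V|=p^{k\dim W}$, where the $k$th power of the Frobenius map $\sigma$ fixes $W$. Let $U$ be an irreducible $\tilde S$-constituent of $W$, and let $j$ be the length of its orbit under $t$. By Clifford theory $W$ is induced from an extension of $U$ to $\tilde S\langle t^j\rangle$, and two extensions differ by multiplying the action of $t^j$ by a scalar.

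Now $\sigma^k$ permutes the orbit of $U$ and commutes with $t$. So $\sigma^{kj}$ fixes $U$, and hence fixes this extension. For given $k$ and $U$, the possible extensions thus differ by scalars in $\F_{p^{kj}}$, and $p^{kj}\le|V|$. Once $|V|$ is fixed, there are therefore at most $|V|2^{O(\log^3L)}$ choices for $V$.

There are at most $p^{\deg\chi}$ choices for $\chi$ of given degree, and $p^{\deg\chi}\prod|V_i|\le|P|\le m$. By \eqref{few}, all remaining factors, including the choices of $p$, $\deg\chi$ and the orders $|V_i|$, multiply to $n^{o(1)}$.
\end{proof}

\begin{proposition}\label{main}
There is a pair of length at most $n^{1+\varepsilon+o(1)}$ whose values at $a,b$ are equal in every configuration.
\end{proposition}

\begin{proof}
Consider a configuration. Let $R$ be the kernel of the map $F\to Q$ with $x\mapsto t$ and $y\mapsto st$. It depends only on the top. The map $\phi\colon F\to G$ with $x\mapsto a$ and $y\mapsto b$ sends $R$ into $P$.

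Take a $Q$-composition series of each of the first $c$ lower central factors of $P$. Within each, merge consecutive factors on which $\tilde S$ acts trivially. Being perfect, $\tilde S$ acts trivially on the merged factors too. We obtain a series
$$P=P_0\ge P_1\ge\dots\ge P_l=\gamma_{c+1}(P),\qquad l\le2h+c=O(L^{7/8}),$$
normalized by $a$ and $b$, with $[P_i,P]\le P_{i+1}$. If $P=1$ we take $l=0$.

If $P_i/P_{i+1}$ is one of $V_1,\dots,V_h$, let $J_i$ be its annihilator in $\Z F$. Otherwise let $J_i$ be the kernel of the map $\Z F\to\Z[t^{\pm1}]/(p^L,\chi^L)$ with $x,y\mapsto t$, using a fixed monic lift of $\chi$. In either case $J_i$ kills $P_i/P_{i+1}$ and satisfies the hypotheses of Lemma~\ref{chain}. For the subgroups $K_i$ of that lemma, induction gives $\phi(K_i)\le P_i$. Hence
$$\phi(K_l)\le\gamma_{c+1}(P),\qquad\log|R_0:K_l|\le n^{o(1)}.$$

Given the top and the label, there are $L^{O(L^{7/8})}=n^{o(1)}$ possible sequences $(J_i)$. Sort the tops by the least power of $2$ exceeding $|\bar S|$. Lemmas~\ref{tops} and~\ref{labels} then show that at most $n^{1+\varepsilon+o(1)}$ subgroups $K_l$ arise from all configurations together. Their intersection $K$ satisfies $\log|R_0:K|\le n^{1+\varepsilon+o(1)}$.

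Lemma~\ref{box} gives a pair of that length whose values, in every configuration, are congruent modulo $\gamma_{c+1}(P)$. By Lemma~\ref{deep}, following it by the short pair of Lemma~\ref{tame} makes the values equal.
\end{proof}

\section{Proofs of Theorems}

We begin with Theorem~\ref{upper}. Take in succession the pair of Proposition~\ref{reduce}, the pair $(x^e,y^e)$, the pair $(xy,yx)$, and the pair of Proposition~\ref{main}. The result is a pair of length at most $n^{1+\varepsilon+o(1)}$.

Let $|G|\le n$, and evaluate the first three pairs, starting from any two elements of $G$. Call the resulting values $a,b$, and let $D$ be as in Proposition~\ref{reduce}. For each prime $p$, let $N_p$ be the Hall $p'$-subgroup of $\Fit(G)$. The images of $\Fit(G)$, $D$, $a$ and $b$ in $G/N_p$ form a configuration. So the final values agree modulo every $N_p$, and these subgroups intersect trivially. Since $\varepsilon$ was arbitrary, Theorem~\ref{upper} follows.

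We turn to Theorem~\ref{lower}. Let $u=v$ be an identity of length $N$ as in the statement. We may assume that $N\le n/5$. The cyclic group of order $n$ shows that $u$ and $v$ have equal length. Choose a position where they differ, replace the variable of $u$ in that position by $y$ throughout, and replace all other variables by $x$. This gives a pair, whose polynomial $f\ne0$ has degree less than $N$ and coefficients in $\{0,\pm1\}$.

Let $q$ be a prime with $\sqrt n/2<q\le\sqrt n$. By \eqref{linear}, applied in $\F_q\rtimes\F_q^*$, the polynomial $f$ vanishes on $\F_q^*$. So its remainder modulo $t^{q-1}-1$ has all coefficients divisible by $q$. These coefficients have absolute value at most $N/(q-1)+1<q$, and so are zero. Thus the cyclotomic polynomial of index $q-1$ divides $f$ for each such $q$. By the prime number theorem and the standard lower bound for Euler's function,
$$N>\sum_q\varphi(q-1)\ge\frac{c_0n}{\log n\log\log n}.$$

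Theorem~\ref{sep} follows on inverting the two bounds.

\section{Comments}

The proof of Theorem~\ref{upper} shows that the identity exists but gives no formula for it. The term $o(1)$ that it produces also tends to zero slowly, chiefly because of Lemma~\ref{wreath}. We have not been able to answer the following questions.

\begin{itemize}
\item Is $\ell(n)$ at most $n$ times a power of $\log n$?
\item Do the semigroups of order at most $n$ share an identity of length polynomial in $n$?
\end{itemize}

Our measure of size is the order of the group. The original problem of \cite{gk} counts the states of an automaton, which corresponds to the degree of a transformation semigroup, and the theorems above do not settle it.

\end{document}
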